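\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\SO{\operatorname{SO}}
\def\eps{\varepsilon}

\begin{document}
\title[Sharp convergence in the minimal representation]{Classical solutions to the wave equation and\\ sharp convergence in the minimal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 2$, and let $\cH^+$ be the minimal positive energy representation of the double cover of $\SO(2,n+1)_0$, realized in the solutions to the wave equation on $\RR^{1,n}$. Hunziker, Sepanski and Stanke showed that a real solution with Schwartz Cauchy data is the real part of a continuous element of $\cH^+$, given by a uniformly convergent series of weight vectors. We find the exact range of this theorem. For data with $s$ derivatives and decay of order $a$, its conclusion holds if and only if
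\[
s>\tfrac{n-1}{2}\qquad\text{and}\qquad a>\max\{\tfrac{n-1}{2},\,n-2\},
\]
and the series converges absolutely if and only if $s>\frac n2$ and $a>n-1$. Every real classical solution of finite norm is the real part of a unique continuous element of $\cH^+$, and its series is locally uniformly Ces\`aro summable of order $\frac{n-2}{2}$. This order is optimal even for smooth solutions, so convergence always holds for $n=2$ and can fail on a dense set for $n\geq3$. Finally, every real classical solution, with no condition at infinity, is the real part of an Abel summable series of weight vectors.
\end{abstract}

\section{Introduction}
\noindent
The minimal representation of the conformal group has many models, and we recall only the work that bears on our problem. For $n$ odd, B.~Binegar and R.~Zierau \cite{BZ} constructed it on the light cone, and T.~Kobayashi and B.~{\O}rsted \cite{KO} realized it as a Hilbert space of solutions to the wave equation. An $L^2$ model in every dimension was studied by T.~Kobayashi and G.~Mano \cite{KM}. M.~Hunziker, M.~Sepanski and R.~Stanke \cite{HSS1} gave a realization $\cH^+$ for all $n\geq2$, with an explicit orthonormal basis $f_{p,l,j}$. They proved in \cite[\S 11]{HSS1} that if $u$ solves
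\[
\Box u=0,\qquad u(0,x)=\Phi(x),\qquad \partial_tu(0,x)=\Psi(x)
\]
with real Schwartz functions $\Phi,\Psi$, then $u=\Re f$ for a unique continuous $f\in\cH^+$, and
\begin{equation}\label{series}
f=\sum_{p,l,j}c_{p,l,j}f_{p,l,j},\qquad c_{p,l,j}=2\langle f_{p,l,j},u\rangle ,
\end{equation}
with absolute and uniform convergence. The journal version \cite{HSS2} shows that $f$ is smooth, again for Schwartz data. The Hilbert space side is understood: the norm of $\cH^+$ is the $\dot H^{1/2}\times\dot H^{-1/2}$ norm of the data (see \cite{KO} and G.~Negro \cite{Ne}). We know of no pointwise result on \eqref{series} beyond those of \cite{HSS1,HSS2}.

Several of our tools come from classical Fourier analysis. The localization argument adapts Riemann's principle and Rajchman's formal multiplication of series \cite[Ch.~IX]{Zy}. Localization for spherical harmonics was studied by C.~Meaney \cite{Me}. M.~Pinsky and M.~Taylor \cite{PT} and L.~Brandolini and L.~Colzani \cite{BC} used the wave equation to study eigenfunction expansions, and our first family of examples is a form of the Pinsky phenomenon. The smoothness indices $\frac{n-1}2$ and $\frac n2$ are familiar from Il'in's theory \cite{AIN} and from Bernstein's theorem on absolute convergence. The last section follows the Mittag-Leffler method. For $n=3$, the splitting of hyperfunction solutions into positive and negative frequencies goes back to T.~Bailey, L.~Ehrenpreis and R.~Wells \cite{BEW}.

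We have three aims. The first is to treat every classical solution that comes from $\cH^+$ at all. For these, $f$ is always continuous, and \eqref{series} is Ces\`aro summable of order $\frac{n-2}2$ (Theorem~\ref{T:finite}). The natural guess that it always converges is true for $n=2$ and false for $n\geq3$, and the order $\frac{n-2}{2}$ cannot be lowered (Theorem~\ref{T:sharp}). The second aim is to replace the Schwartz condition by the optimal smoothness and decay, both for uniform and for absolute convergence (Theorem~\ref{T:uniform}). For example, when $n=3$, uniform convergence on all of $\RR^{1,3}$ holds as soon as, for some $a>1$,
\[
\partial^I\Phi=O(|x|^{-a-|I|})\quad(|I|\leq2),\qquad \partial^I\Psi=O(|x|^{-a-1-|I|})\quad(|I|\leq1).
\]
The third aim is to remove all conditions at infinity. Every real classical solution has an Abel summable expansion, and it has a Ces\`aro summable one exactly when its data are tempered (Theorem~\ref{T:all}).

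\section{Compact Picture}
\noindent
Fix $n\geq2$, and put $\rho=\frac{n-1}2$ and $\kappa=k+\rho$ for $k\in\ZZ_{\geq0}$. We write $X\lesssim Y$ if $X\leq CY$, with $C$ independent of the indices, the points and the data. A \emph{solution} is a distribution solution to $\Box u=0$, and it is \emph{classical} if it is twice continuously differentiable.

Write points of $S^n$ as $\omega=(\cos\theta,\widehat x\sin\theta)$, and let $\omega_0$ and $\omega_\infty$ be the poles $\theta=0$ and $\theta=\pi$. The formulas
\[
\tan\alpha=t+|x|,\quad \tan\beta=t-|x|,\quad \varphi=\alpha+\beta,\quad\theta=\alpha-\beta,\quad \widehat x=x/|x|,
\]
with $|\alpha|,|\beta|<\frac\pi2$, identify $\RR^{1,n}$ with $D=\{(\varphi,\omega)\in\RR\times S^n : |\varphi|+\theta<\pi\}$. On $\RR\times S^n$ put
\[
W=\cos\alpha\cos\beta=\tfrac12(\cos\varphi+\cos\theta).
\]
Let $P_k$ be the projection onto the space $\cH_k(S^n)$ of spherical harmonics of degree $k$, and let $A=\sqrt{-\Delta_{S^n}+\rho^2}=\sum\kappa P_k$. Then $u=W^\rho U$ is a solution if and only if $(\partial_\varphi^2+A^2)U=0$ on $D$. At $t=0$ we have $W=(1+|x|^2)^{-1}$ and $\partial_t=2W\partial_\varphi$. So the Cauchy data of $U$ on $S^n\setminus\{\omega_\infty\}$ are
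\[
U_0=(1+|x|^2)^\rho\,\Phi,\qquad U_1=\tfrac12(1+|x|^2)^{\rho+1}\,\Psi .
\]

The basis of \cite{HSS1}, normalized for the Klein--Gordon product, is
\[
f_{p,l,j}=2^\rho p^{-1/2}W^\rho e^{ip\varphi/2}Y_{k,l,j},\qquad p=2\kappa,
\]
where the $Y_{k,l,j}$ form a real orthonormal basis of $\cH_k(S^n)$. We collect the terms of \eqref{series} with the same energy $p$:
\begin{equation}\label{fk}
f_k=\sum_{l,j}c_{p,l,j}f_{p,l,j}=W^\rho e^{i\kappa\varphi}Y_k(\omega),\qquad Y_k\in\cH_k(S^n).
\end{equation}
Then $\|f\|^2=2^{2-n}\sum\kappa\|Y_k\|_2^2$, and $f=W^\rho F$ with $F=\sum e^{i\kappa\varphi}Y_k$. By the \emph{expansion} of $f$ we mean the series $\sum_kf_k$. A real solution has \emph{finite norm} if $(\Phi,\Psi)\in\dot H^{1/2}(\RR^n)\times\dot H^{-1/2}(\RR^n)$. The following lemma is known.

\begin{lemma}\label{L:hilbert}
We have $\cH^+=\{e^{it\sqrt{-\Delta}}g : g\in\dot H^{1/2}\}$. A real solution $u$ is the real part of some $f\in\cH^+$ if and only if it has finite norm. In that case $f$ is unique and its coefficients are those of \eqref{series}. Moreover $(U_0,U_1)\in H^{1/2}(S^n)\times H^{-1/2}(S^n)$ and
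\begin{equation}\label{Yk}
Y_k=P_kU_0-i\kappa^{-1}P_kU_1 .
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$ one has $\sqrt{-\Delta}\,(W^\rho G)=2W^{\rho+1}AG$, and $G\mapsto W^\rho G$ is a multiple of a unitary map from $H^{1/2}(S^n)$, normed by $\|A^{1/2}G\|_2$, onto $\dot H^{1/2}$; see \cite[\S3]{Ne}. Comparing Cauchy data gives $f_k=e^{it\sqrt{-\Delta}}f_k(0,\cdot)$, and the first claim follows. The equation $\Re f=u$ now means $g=\Phi-i(-\Delta)^{-1/2}\Psi$, or equivalently $F(0,\cdot)=U_0-iA^{-1}U_1$. Finally, $2u=f+\overline f$ and $\langle f_{p,l,j},\overline f\rangle=0$.
\end{proof}

The kernel of $P_k$ is $Z_k(\omega\cdot\omega')$, where $Z_k=\frac{\kappa}{\rho|S^n|}C_k^\rho$ is a Gegenbauer polynomial. Since $Z_k(1)\asymp\kappa^{n-1}$, the addition theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{sup}
|f_k|\leq\sum_{l,j}|c_{p,l,j}f_{p,l,j}|\lesssim W^\rho\kappa^\rho\|Y_k\|_2,\qquad \|Y_k\|_\infty\lesssim\kappa^\rho\|Y_k\|_2 .
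\end{equation}
We also use two estimates from \cite[\S7.33, \S8.21]{Sz}:
\begin{align}
|Z_k(\cos\vartheta)|&\lesssim\min\{\kappa^{n-1},\ \kappa^\rho(\sin\vartheta)^{-\rho}\},\label{Zbound}\\
Z_k(\cos\vartheta)&=z_k(\sin\vartheta)^{-\rho}\big[\cos(\kappa\vartheta-\tfrac{\rho\pi}2)+O(\kappa^{-1})\big],\qquad z_k\asymp\kappa^\rho.\label{darboux}
\end{align}
The second holds uniformly on compact subsets of $(0,\pi)$.

\section{Localization}
\noindent
For $\delta\geq0$ let $B_l=\binom{l+\delta}{l}$ if $l\geq0$, and $B_l=0$ if $l<0$. The $(C,\delta)$ means of a series $\sum y_k$ are $B_N^{-1}\sum_kB_{N-k}y_k$. In any Banach space, convergence implies $(C,\delta)$ summability, and the latter implies both Abel summability and $\|y_k\|=o(k^\delta)$ \cite[Ch.~III, \S1]{Zy}.

For a $2\pi$-periodic function $G$ put $T_NG=\sum_{k>N}\widehat G(k)e^{ik\varphi}$. Privalov's theorem on conjugate functions and the Dini--Lipschitz estimate \cite[Ch.~II, III]{Zy} give, for $0<\gamma<1$ and $N\geq2$,
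\begin{equation}\label{tail}
\|T_NG\|_\infty\lesssim N^{-\gamma}\log N\,\|G\|_{C^\gamma}.
\end{equation}

\begin{lemma}\label{L:local}
Let $Y_k\in\cH_k(S^n)$ grow at most polynomially, and let $F$ be the distribution $\sum e^{i\kappa\varphi}Y_k$. Suppose that $\Re F$ is locally H\"older continuous on an open set $O\subset\RR\times S^n$. Then $F$ is continuous on $O$, and it is smooth there if $\Re F$ is. For $\delta\geq0$ and compact $E\subset O$, the series is uniformly $(C,\delta)$ summable to $F$ on $E$ if and only if $Y_k(\omega)=o(k^\delta)$ uniformly on $E$.
\end{lemma}

\begin{proof}
Put $g=\sum Y_ke^{ik\varphi}$ and $V=2e^{-i\rho\varphi}\Re F=g+e^{-i(n-1)\varphi}\overline g$. Then $V$ is $2\pi$-periodic, and $V-g$ has only negative frequencies. Each point of $O$ has a neighborhood $J\times\mathcal B$ for which there is a smooth periodic $m(\varphi)$, equal to $1$ near $\overline J$, such that $mV$ is H\"older continuous on $\RR\times\mathcal B$. It suffices to work on $J\times\mathcal B$.

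Let $a_k(\omega)$ and $b_k(\omega)$ be the Fourier coefficients of $mg$ and $mV$. Since $\widehat m$ decreases rapidly, so do $a_k$ as $k\to-\infty$ and $a_k-b_k$ as $k\to+\infty$. This holds uniformly in $\omega$, and also for all derivatives in $\omega$. By \eqref{tail}, $\sum_{k\geq0}b_ke^{ik\varphi}$ converges uniformly on $\RR\times\mathcal B$. Hence so does $\sum_{k\in\ZZ}a_ke^{ik\varphi}$, and $mg$ is continuous. If $\Re F$ is smooth, then $b_k$ and its derivatives decrease rapidly, and $mg$ is smooth.

We next claim that $B_N^{-1}\sum_{k\in\ZZ}B_{N-k}a_ke^{ik\varphi}\to mg$ uniformly. The terms with $k\geq0$ give the $(C,\delta)$ means of a uniformly convergent series. For $k<0$ we use dominated convergence, since $B_{N-k}/B_N$ tends to $1$ and is at most $B_{-k}$.

The difference between these sums and the $(C,\delta)$ means of $g$ is
\begin{equation}\label{diff}
B_N^{-1}\sum_{k\geq0}d_{N-k}(\varphi)Y_k(\omega)e^{ik\varphi},\qquad d_l(\varphi)=\sum_{\nu\in\ZZ}\widehat m(\nu)e^{i\nu\varphi}B_{l-\nu}-B_l .
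\end{equation}
Now $d_l(\varphi)$ is the limit, as $r\uparrow1$, of the $l$th Fourier coefficient of
\[
\psi\longmapsto\big(m(\varphi+\psi)-1\big)(1-re^{i\psi})^{-\delta-1}.
\]
For $\varphi\in J$ the first factor vanishes in a fixed neighborhood of $\psi=0$, so all derivatives of this function are bounded uniformly in $r$ and $\varphi$. Thus $|d_l|\lesssim(1+|l|)^{-\delta-2}$. Since $B_N\asymp(1+N)^\delta$ and $1+k\leq(1+N)(1+|N-k|)$, the expression \eqref{diff} tends to zero uniformly wherever $Y_k(\omega)=o(k^\delta)$ uniformly. This proves sufficiency. Necessity holds for any series.
\end{proof}

\section{Solutions of Finite Norm}
\noindent
The next theorem applies in particular to all classical solutions.

\begin{theorem}\label{T:finite}
A real, locally H\"older continuous solution $u$ is the real part of a continuous $f\in\cH^+$ if and only if it has finite norm. In that case $f$ is unique, it is smooth if $u$ is, and the following hold.
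\begin{enumerate}
\item[(a)] The expansion is $(C,\frac{n-2}2)$ summable to $f$, locally uniformly on $\RR^{1,n}$. For $n=2$ it converges locally uniformly.
\item[(b)] The expansion converges to $f$ at exactly those points where its terms tend to zero. This is the case almost everywhere.
\item[(c)] The expansion converges locally uniformly on $\RR^{1,n}$ if and only if $f_k(0,x)\to0$ uniformly for $|x|\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements before (a) follow from Lemma~\ref{L:hilbert} and from Lemma~\ref{L:local} with $O=D$. Since $\sum\kappa\|Y_k\|_2^2<\infty$, the bound \eqref{sup} gives $\|Y_k\|_\infty=o(k^{(n-2)/2})$, and Lemma~\ref{L:local} gives (a). For (b), take $\delta=0$ and let $E$ be a point; note that $\sum|Y_k(\omega)|^2<\infty$ for almost every $\omega$. For (c), the ball $|x|\leq1$ at $t=0$ is a closed hemisphere, and $Y_k(-\omega)=(-1)^kY_k(\omega)$. So the stated condition is equivalent to $\|Y_k\|_\infty\to0$.
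\end{proof}

\begin{theorem}\label{T:sharp}
There is a smooth real solution of finite norm such that
\[
\limsup_{k\to\infty}\,k^{-\frac{n-2}2}\log k\;|f_k(t,x)|=\infty
\]
on a residual subset of $\RR^{1,n}$. If $n\geq3$, then at these points the expansion diverges and is not $(C,\delta)$ summable for any $0\leq\delta<\frac{n-2}2$.
\end{theorem}

\begin{proof}
Take $\Psi=0$. Let $\mathcal X$ be the Fr\'echet space of real $\Phi\in\dot H^{1/2}\cap C^\infty(\RR^n)$, with the seminorms
\[
q_M(\Phi)=\|U_0\|_{H^{1/2}(S^n)}+\|\Phi\|_{C^M(|x|\leq M)} .
\]
The corresponding solutions are smooth. Fix $\omega\in S^n$, and consider the continuous functionals $L_k\Phi=k^{-(n-2)/2}\log k\cdot P_kU_0(\omega)$ for $k\geq2$.

Given $M$, choose a smooth nonzero $\chi\geq0$ on $S^n$, supported in $\{M<|x|<\infty\}\setminus\{\pm\omega\}$. Let $U_0(\omega')=\chi(\omega')Z_k(\omega\cdot\omega')$. Then $q_M(\Phi)\lesssim\kappa^{1/2}Z_k(1)^{1/2}\lesssim k^{n/2}$. By \eqref{darboux} and the Riemann--Lebesgue lemma, $P_kU_0(\omega)=\int\chi Z_k^2\gtrsim k^{n-1}$ for large $k$. Hence $L_k\Phi\gtrsim q_M(\Phi)\log k$, and the $L_k$ are not equicontinuous.

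By the Banach--Steinhaus theorem, $\sup_k|L_k\Phi|=\infty$ on a residual subset of $\mathcal X$. So one $\Phi$ has this property for a countable dense set of $\omega$. For this $\Phi$, the set of all $\omega$ with the property is a countable intersection of dense open sets. The same is true of its preimage under the continuous open map $(t,x)\mapsto\omega$.
\end{proof}

\section{Dyadic Estimates}
\noindent
Let $\cC^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space of order $s\in\RR$. Fix a real smooth $\chi_1$, supported in $|x|\leq2$ and equal to $1$ for $|x|\leq1$. For $R=2,4,8,\dots$ put $\chi_R(x)=\chi_1(x/R)-\chi_1(2x/R)$. For $R=1,2,4,\dots$ define
\[
\eps_R=\|(\chi_R\Phi)(R\,\cdot)\|_{\cC^s}+R\,\|(\chi_R\Psi)(R\,\cdot)\|_{\cC^{s-1}} .
\]
We say that real data are of \emph{class $(s,a)$} if $\eps_R=O(R^{-a})$. For an integer $s\geq1$, this holds whenever
\begin{align*}
|\partial^I\Phi(x)|&\leq C(1+|x|)^{-a-|I|}&&(|I|\leq s),\\
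|\partial^I\Psi(x)|&\leq C(1+|x|)^{-a-1-|I|}&&(|I|\leq s-1).
\end{align*}
Schwartz data are those that belong to every class. A superscript $R$ marks the objects attached to the data $(\chi_R\Phi,\chi_R\Psi)$.

\begin{lemma}\label{L:dyadic}
Let $s>\rho$.
\begin{enumerate}
\item[(a)] If $\frac12\leq\sigma<s$, then $\big(\sum_k\kappa^{2\sigma}\|Y_k^R\|_2^2\big)^{1/2}\lesssim\eps_RR^{\sigma+\frac n2-1}$.
\item[(b)] If $n\geq3$, then $\|Y_k^R\|_\infty\lesssim\eps_RR^{n-2}\min\{(\kappa/R)^{n-2},(R/\kappa)^{s-\rho}\}$.
\item[(c)] For all small $\gamma>0$, $F^R$ is $\gamma$-H\"older continuous on $\RR\times S^n$, and
\[
\sup_\omega\big\|\,|W|^\rho F^R(\cdot,\omega)\big\|_{C^\gamma(\RR)}\lesssim\eps_RR^\gamma,\qquad \sup|f^R|\lesssim\eps_R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\geq2$ use the chart $y=x/|x|^2$ at $\omega_\infty$, and for $R=1$ use the chart $y=x$. Then
\begin{equation}\label{scaled}
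U_0^R(y)=R^{n-1}G_0(Ry),\qquad U_1^R(y)=R^nG_1(Ry),
\end{equation}
where $G_0,G_1$ are supported in $|y|\leq2$ and $\|G_0\|_{\cC^s}+\|G_1\|_{\cC^{s-1}}\lesssim\eps_R$. Indeed, for $R\geq2$ they come from the rescaled data by inversion of the annulus $\frac12\leq|y|\leq2$ and multiplication by powers of $R^{-2}+|y|^{-2}$.

(a) If $G$ is supported in a fixed ball and $\tau>-\frac n2$, then $\|G(R\,\cdot)\|_{H^\tau}\lesssim R^{\tau-n/2}\|G\|_{H^\tau}$. For $\tau<0$ this uses $1+R|\xi|\geq R|\xi|$ and the bound $|\widehat G(\xi)|\lesssim\|G\|_{H^\tau}$ for $|\xi|\leq1$. Apply this to $G_0$ with $\tau=\sigma$ and to $G_1$ with $\tau=\sigma-1$. Since $\sigma<s$, their Sobolev norms are $\lesssim\eps_R$. Now use \eqref{Yk} and \eqref{scaled}.

(b) Put $\mu=\kappa/R$. By \eqref{Zbound}, for any $\omega$ and any ball $\mathcal B\subset S^n$ of radius $O(1/R)$,
\begin{equation}\label{ball}
\int_{\mathcal B}|Z_k(\omega\cdot\omega')|\,d\omega'\lesssim R^{-1}\min\{\mu^{n-1},\mu^\rho\}.
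\end{equation}
Let $G$ be supported in $|y|\leq2$ with $\|G\|_{\cC^\tau}\leq1$, where $\tau>0$. If $\mu\leq1$, then \eqref{ball} gives $\|P_k[G(R\,\cdot)]\|_\infty\lesssim R^{-1}\mu^{n-1}$. If $\mu\geq1$, fix an integer $M>\tau/2$. Truncating at frequency $\mu$ and multiplying by a cutoff, write $G=G'+G''$ with both terms supported in $|y|\leq3$ and
\[
\|G'\|_\infty\lesssim\mu^{-\tau},\qquad\|G''\|_{C^{2M}}\lesssim\mu^{2M-\tau}.
\]
We have $P_k=\kappa^{-2M}P_kA^{2M}$, and $A^{2M}$ is a differential operator. So \eqref{ball} gives $\|P_k[G(R\,\cdot)]\|_\infty\lesssim R^{-1}\mu^{\rho-\tau}$. Apply these bounds with $\tau=s$ and with $\tau=s-1$, which is positive because $\rho\geq1$. Then \eqref{Yk} and \eqref{scaled} give (b).

(c) Write $L^q_\sigma$ for the $L^q$ Sobolev spaces on $S^n$. By the theorem of Seeger, Sogge and Stein \cite{SSS}, for $1<q<\infty$ the operator $e^{i\varphi A}$ maps $L^q_{\sigma+(n-1)|1/2-1/q|}$ to $L^q_\sigma$, locally uniformly in $\varphi$. Choose $0<\sigma<\min\{1,s-\rho\}$ and $q>4n/\sigma$. If $(U_0,U_1)\in\cC^s\times\cC^{s-1}$ on $S^n$, then $F(0,\cdot)\in L^q_{\sigma+\rho}$. By periodicity, $F(\varphi,\cdot)$ is then bounded in $L^q_\sigma$ and $\partial_\varphi F(\varphi,\cdot)$ is bounded in $L^q_{\sigma-1}$. By interpolation, $F$ is $\frac\sigma2$-H\"older in $\varphi$ with values in $L^q_{\sigma/2}\subset C^{\sigma/4}$. Thus, for $0<\gamma\leq\sigma/4$,
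\begin{equation}\label{holder}
\|F\|_{C^\gamma(\RR\times S^n)}\lesssim\|U_0\|_{\cC^s}+\|U_1\|_{\cC^{s-1}} .
\end{equation}
In particular $F^R$ is $\gamma$-H\"older.

To track $R$, let $\tilde f(t,x)=f^R(Rt,Rx)$, which lies in $\cH^+$ by Lemma~\ref{L:hilbert}. The data of $\Re\tilde f$ are supported in $|x|\leq2$ and have norm $\eps_R$. By \eqref{holder}, $\tilde f=(\cos\alpha\cos\beta)^\rho\tilde F$ has $C^\gamma$ norm $\lesssim\eps_R$ in $(\alpha,\beta)$, uniformly in $\widehat x$. We recover $f^R$ by applying $\alpha\mapsto\arctan(R^{-1}\tan\alpha)$ to both $\alpha$ and $\beta$, and this map has Lipschitz constant $R$. This proves the bounds on the interval $|\varphi|\leq\pi-\theta$. The identities
\[
F^R(\varphi+\pi,-\omega)=e^{i\rho\pi}F^R(\varphi,\omega),\qquad W(\varphi+\pi,-\omega)=-W(\varphi,\omega)
\]
carry them to the interval $|\varphi-\pi|\leq\theta$, and then to all of $\RR$.
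\end{proof}

\section{Two Families of Examples}
\noindent
The first family tests decay, and the second tests smoothness.

\begin{lemma}\label{L:decay}
Let $\rho\leq a<n$, $\Phi=0$ and $\Psi=(1+|x|^2)^{-(a+1)/2}$. These data are of class $(s,a)$ for every $s$. If $a=\rho$, the solution does not have finite norm. If $a>\rho$, it has finite norm and $|f_k(t,0)|\asymp k^{n-2-a}$ for each $t$.
\end{lemma}

\begin{proof}
The first claim is clear. If $a=\rho$, then $\widehat\Psi(\xi)\sim c|\xi|^{-\rho}$ at the origin, so $\int|\xi|^{-1}|\widehat\Psi|^2d\xi=\infty$. If $a>\rho$, the norm is finite by Lemma~\ref{L:dyadic}(a) with $\sigma=\frac12$. The sum $\sum_RU_1^R$ also converges in $L^1(S^n)$, and $U_1=c\,|\omega-\omega_\infty|^{a-n}$. For $0<\nu<n$, the kernel $|\omega-\omega'|^{-\nu}$ acts on $\cH_k(S^n)$ by the scalar
\[
c_\nu\,\frac{\Gamma(k+\nu/2)}{\Gamma(k+n-\nu/2)}\asymp k^{\nu-n}
\]
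(see \cite{Be}). With $\nu=n-a$ we get $|Y_k(\omega_0)|\asymp\kappa^{-1}k^{-a}|Z_k(-1)|\asymp k^{n-2-a}$. The axis $x=0$ corresponds to $\omega=\omega_0$.
\end{proof}

For $n\geq4$, the data with $a=n-2$ thus give a real-analytic solution of finite norm whose expansion diverges on the whole time axis.

\begin{lemma}\label{L:smooth}
There is a real compactly supported $\Phi\in\cC^\rho$ with $P_kU_0(\omega_0)\not\to0$. There is also a real compactly supported $\Phi\in\cC^{n/2}$ with $\sum_k|P_kU_0(\omega_0)|=\infty$.
\end{lemma}

\begin{proof}
It suffices to find complex examples and take real or imaginary parts. For a large integer $K$, put $L=1$ and $s=\rho$ in the first case, and $L=K$ and $s=\frac n2$ in the second. With the Rudin--Shapiro signs $e_\nu=\pm1$ \cite{Ru}, the function
\[
h(\theta)=\sum_{0\leq\nu<L}e_\nu e^{i(K+4\nu+\rho)\theta}
\]
satisfies $\|h\|_\infty\lesssim L^{1/2}$. Fix $\chi\in C_c^\infty(0,\pi)$ with $\chi\geq0$ and $\chi=1$ on $[\frac\pi4,\frac{3\pi}4]$. Define
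\[
G_K=K^{-\rho}L^{-1}\chi(\theta)(\sin\theta)^{-\rho}h(\theta),\qquad \Lambda_K(G)=\sum_{0\leq\nu<L}|P_{K+4\nu}G(\omega_0)| .
\]
Bernstein's inequality gives $\|G_K\|_{C^M}\lesssim K^{M-s}$ for each $M\geq0$. By \eqref{darboux},
\[
\sum_\nu\frac{e_\nu P_{K+4\nu}G_K(\omega_0)}{z_{K+4\nu}}=\frac{|S^{n-1}|}{K^\rho L}\int\chi\, h\,\big[\Re(e^{-i\rho\pi/2}h)+O(L/K)\big]\,d\theta .
\]
Orthogonality on $[\frac\pi4,\frac{3\pi}4]$ gives $\int\chi|h|^2\geq\pi L/2$. The integral $\int\chi h^2$ tends to zero as $K\to\infty$, because $\widehat\chi$ decreases rapidly. The error term in the integral is $O(L^{3/2}/K)=o(L)$. Hence $\Lambda_K(G_K)\geq c>0$ for large $K$.

For smooth $G$ we have $\Lambda_K(G)\to0$ as $K\to\infty$. For fixed $K$ we have $\Lambda_K(G_{K'})\to0$ as $K'\to\infty$. So we can choose $K_1,K_2,\dots$ inductively, with $K_{j+1}>5K_j$ and
\[
\Lambda_{K_j}(G_{K_{j'}})\leq c\,2^{-2-\max\{j,j'\}}\qquad(j\neq j').
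\]
The lacunary sum $U_0=\sum_jG_{K_j}$ lies in $\cC^s$ and vanishes near $\omega_\infty$. It satisfies $\Lambda_{K_j}(U_0)\geq c/2$ for all $j$, which proves both claims.
\end{proof}

\section{Uniform Convergence}
\noindent
We can now give the optimal form of the theorem of \cite{HSS1}.

\begin{theorem}\label{T:uniform}
Let $s>0$ and $a>0$.
\begin{enumerate}
\item[(a)] Every solution with data of class $(s,a)$ is the real part of a unique continuous $f\in\cH^+$ whose expansion converges uniformly on $\RR^{1,n}$ if and only if
\[
s>\tfrac{n-1}2\qquad\text{and}\qquad a>\max\{\tfrac{n-1}2,\,n-2\}.
\]
\item[(b)] If $n\geq4$ and $s>\frac{n-1}2$, the same conclusion holds whenever $\eps_R=o(R^{2-n})$. Here $o$ cannot be replaced by $O$.
\item[(c)] Every solution with data of class $(s,a)$ has finite norm and a uniformly convergent series $\sum_{p,l,j}|c_{p,l,j}f_{p,l,j}|$ on $\RR^{1,n}$ if and only if $s>\frac n2$ and $a>n-1$.
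\end{enumerate}
\end{theorem}

\begin{proof}
The classes grow as $s$ and $a$ decrease. So necessity follows from Lemma~\ref{L:decay} with $a=\max\{\rho,n-2\}$ or $a=n-1$, and from Lemma~\ref{L:smooth} with $\Psi=0$. In each example either the norm is infinite, or the required convergence fails at the origin.

For sufficiency in (c), choose $\sigma$ with $\frac n2<\sigma<\min\{s,a+1-\frac n2\}$. Summing Lemma~\ref{L:dyadic}(a) over $R$ gives $\sum\kappa^{2\sigma}\|Y_k\|_2^2<\infty$. By the Cauchy--Schwarz inequality, $\sum\kappa^\rho\|Y_k\|_2<\infty$. Now apply \eqref{sup} and $W\leq1$.

We prove sufficiency in (a) and (b) together, taking $a=n-2$ in case (b). In both cases $a>\rho$, so we can choose $\sigma$ with $\frac12<\sigma<\min\{1,s,a+1-\frac n2\}$. By Lemma~\ref{L:dyadic}(a), the sum $f=\sum_Rf^R$ converges in $\cH^+$, and $\Re f=u$. By Lemma~\ref{L:dyadic}(c) it converges uniformly, so $f$ is continuous.

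Put $\eta_k=\sum_R\|Y_k^R\|_\infty$. If $n\geq3$, then $\eps_RR^{n-2}\to0$, and Lemma~\ref{L:dyadic}(b) gives $\eta_k\to0$. If $n=2$, then \eqref{sup}, Lemma~\ref{L:dyadic}(a) and Minkowski's inequality give $\sum\kappa^{2\sigma-1}\eta_k^2<\infty$. In all cases, the quantity
\[
\Sigma_N(\nu)=\sum_{k\geq0,\ |k-N|\leq|\nu|}\eta_k
\]
therefore tends to zero as $N\to\infty$, for each $\nu\in\ZZ$. Moreover, uniformly in $N$,
\begin{equation}\label{Sigma}
\Sigma_N(\nu)\lesssim1+|\nu|\quad(n\geq3),\qquad\Sigma_N(\nu)\lesssim(1+|\nu|)^{1-\sigma}\quad(n=2),
\end{equation}
where the constants may now depend on the data. The second bound comes from the Cauchy--Schwarz inequality.

Fix $\omega$, and regard $m=|W|^\rho$ as a function of $\varphi$; if $n=3$, take $m=W$ instead. In either case $m=W^\rho$ on $D$. The function $|W|^\rho$ is a product of two translates of $|\cos\frac\varphi2|^\rho$, whose Fourier coefficients are
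\[
\frac{\Gamma(1+\rho)}{2^\rho\,\Gamma(1+\frac\rho2+\nu)\,\Gamma(1+\frac\rho2-\nu)}=O\big((1+|\nu|)^{-1-\rho}\big).
\]
Hence $|\widehat m(\nu)|\leq M_\nu$ for all $\omega$, where $M_\nu=C(1+|\nu|)^{-1-\rho}$. For $n=3$ we may take $M_\nu=0$ when $|\nu|>1$. By \eqref{Sigma} and dominated convergence,
\begin{equation}\label{dom}
\sum_\nu M_\nu\Sigma_N(\nu)\longrightarrow0\qquad(N\to\infty).
\end{equation}
Here we use $\rho>1$ if $n\geq4$, and $\sigma>\frac12$ if $n=2$.

Let $g^R=e^{-i\rho\varphi}F^R$, a periodic H\"older function of $\varphi$ with Fourier coefficients $Y_k^R(\omega)$. Comparing Fourier coefficients gives
\[
m\,T_Ng^R=T_N(mg^R)+\sum_\nu\widehat m(\nu)e^{i\nu\varphi}\big(T_Ng^R-T_{N-\nu}g^R\big).
\]
Choose a small $\gamma<a$. By Lemma~\ref{L:dyadic}(c), $\|mg^R\|_{C^\gamma}\lesssim\eps_RR^\gamma$. This is also true for $n=3$, since $m$ changes sign only where $mg^R$ vanishes. On $D$, the left side has modulus $|f^R-\sum_{k\leq N}f_k^R|$. Applying \eqref{tail} and summing over $R$, we obtain
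\[
\sup_{\RR^{1,n}}\Big|f-\sum_{k\leq N}f_k\Big|\lesssim N^{-\gamma}\log N\sum_R\eps_RR^\gamma+\sum_\nu M_\nu\Sigma_N(\nu).
\]
The right side tends to zero by \eqref{dom}.
\end{proof}

\section{Classical Solutions}
\noindent
A solution of infinite norm is not the real part of any element of $\cH^+$. It can still be expanded in the basis $f_{p,l,j}$, if we allow coefficients of subexponential growth.

\begin{theorem}\label{T:all}
Let $u$ be any real classical solution on $\RR^{1,n}$.
\begin{enumerate}
\item[(a)] There is a series $\sum f_k$ of the form \eqref{fk}, with $\limsup\|Y_k\|_\infty^{1/k}\leq1$, such that
\[
f=\lim_{\tau\downarrow0}\sum_ke^{-k\tau}f_k
\]
exists locally uniformly on $\RR^{1,n}$ and $u=\Re f$.
\item[(b)] Such a series can be chosen to be locally uniformly $(C,\delta)$ summable for some $\delta$ if and only if $\Phi$ and $\Psi$ are tempered distributions.
\end{enumerate}
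\end{theorem}

\begin{proof}
(a) Let $\zeta=\varphi+i\tau$ with $\tau>0$. The generating function of the Gegenbauer polynomials gives
\[
Q(\zeta,\omega,\omega'):=\sum_k\kappa^{-1}e^{i\kappa\zeta}Z_k(\omega\cdot\omega')=\frac{1}{\rho|S^n|}\,(2\cos\zeta-2\,\omega\cdot\omega')^{-\rho},
\]
with the branch that is positive for $\varphi=0$. For continuous data on $S^n$, formula \eqref{Yk} becomes
\begin{equation}\label{poisson}
F(\zeta,\omega)=\sum_ke^{i\kappa\zeta}Y_k(\omega)=-i\int_{S^n}(U_0\,\partial_\zeta Q+U_1\,Q)\,d\omega' .
\end{equation}
For $j\geq1$ consider the increasing compact sets of pairs $(\zeta,\omega)$ given by
\[
E_j=\{|\varphi|\leq\pi,\ \tfrac1j\leq\tau\leq j\}\cup\{|\varphi|+\theta\leq\pi-\tfrac1j,\ 0\leq\tau\leq j\}.
\]
On $E_j$ the function $\cos\zeta+\cos\theta$ does not vanish, and it is positive where $\tau=0$. Write $\omega'=\omega'(y)$ in the real-analytic chart $y=x/|x|^2$ at $\omega_\infty$. Then
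\[
Q(\zeta,\omega,\omega')=Q(\zeta,\omega,\omega_\infty)\Big(1-\frac{\omega\cdot(\omega'(y)-\omega_\infty)}{\cos\zeta+\cos\theta}\Big)^{-\rho}.
\]
So there is an $R_j$ such that $Q$ and $\partial_\zeta Q$ extend continuously to
\[
E_j\times\{y\in\CC^n:|y|\leq2/R_j\},
\]
holomorphically in $y$. Both are real when $\tau=0$ and $y$ is real. Their Taylor series in $y$ converge uniformly on $E_j\times\{|y|\leq1/R_j\}$. We may assume that $R_j$ increases to infinity.

Let $F_j$ be given by \eqref{poisson} for the data $\chi_1(x/R_j)(\Phi,\Psi)$. These have finite norm, and their solution equals $u$ on $O_j=\{|t|+|x|<R_j\}$. By Lemma~\ref{L:local} and \eqref{sup}, the Abel means of $F_j$ converge locally uniformly on $O_j$, and the real part of the limit is $U=W^{-\rho}u$.

The data of $F_{j+1}-F_j$ are supported in $|y|\leq1/R_j$. In formula \eqref{poisson} for this difference, replace $Q$ and $\partial_\zeta Q$ by their Taylor polynomials in $y$, and call the result $H_j$. If the degree is high enough, then
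\[
|F_{j+1}-F_j-H_j|\leq2^{-j}\quad\text{on }E_j .
\]
The left side is the modulus of a continuous function on $E_j$ that is purely imaginary where $\tau=0$. The function $H_j$ is $-i$ times a real linear combination of $y$-derivatives of $Q$ and $\partial_\zeta Q$ at $y=0$. So it is a series of the form $\sum e^{i\kappa\zeta}Y_k$, and it has continuous, purely imaginary boundary values on all of $D$. Define
\[
F=F_1+\sum_{j\geq1}(F_{j+1}-F_j-H_j).
\]
After multiplication by $e^{-i\rho\zeta}$, every term is a power series in $e^{i\zeta}$ with $k$th coefficient in $\cH_k(S^n)$. The sum converges uniformly on each circle $|e^{i\zeta}|=e^{-\tau}$ with $\tau>0$. Hence $F=\sum e^{i\kappa\zeta}Y_k$ with $Y_k\in\cH_k(S^n)$ and $\limsup\|Y_k\|_\infty^{1/k}\leq1$.

Given a compact set in $D$, choose $J$ so that it lies in $O_J\cap E_J$, and write
\[
F=F_J-\sum_{j<J}H_j+\sum_{j\geq J}(F_{j+1}-F_j-H_j).
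\]
As $\tau\downarrow0$, each of the three parts converges uniformly on this set. The first limit has real part $U$, and the other two are purely imaginary. Since $\sum e^{-k\tau}f_k=W^\rho e^{\rho\tau}F(\varphi+i\tau,\omega)$, this proves (a).

(b) A distribution on $\RR^n$ is tempered if and only if it extends to a distribution on $S^n$ \cite[Ch.~VII, \S4]{Sc}. If $\Phi$ and $\Psi$ are tempered, extend $U_0$ and $U_1$ to real distributions on $S^n$, and define $Y_k$ by \eqref{Yk}. The $Y_k$ grow polynomially, and $W^\rho\Re F=u$ by uniqueness in the Cauchy problem. Lemma~\ref{L:local} then applies for large $\delta$.

Conversely, uniform $(C,\delta)$ summability on the ball $t=0$, $|x|\leq1$ gives $\|Y_k\|_\infty=o(k^\delta)$ by parity. So $F$ is a distribution on $\RR\times S^n$, and $\Re F=U$ on $D$. The Cauchy data of $\Re F$ extend $U_0$ and $U_1$ to $S^n$.
\end{proof}

Uniqueness does not survive in this generality, since $-iW^\rho Q(\varphi,\omega,\omega_\infty)$ is a nonzero imaginary constant on $\RR^{1,n}$.

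\end{document}
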